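\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amssymb,mathtools}
\usepackage[vlined,noend,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\defeq}{\triangleq}
\newcommand{\run}[1]{\xrightarrow{#1}}
\newcommand{\Tgt}{\mathtt{Tgt}}
\newcommand{\Stem}{\mathtt{Stem}}
\newcommand{\Per}{\mathtt{Per}}
\newcommand{\Rcat}{\mathtt{Rcat}}
\newcommand{\Ext}{\mathtt{Ext}}
\newcommand{\Sat}{\mathtt{Sat}}
\newcommand{\ok}{\mathtt{ok}}
\newcommand{\ko}{\mathtt{ko}}
\newcommand{\up}{{\uparrow}}

\begin{document}
\title{A Short Correctness Proof for\\ FORQ-based Language Inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Correctness Proof for FORQ-based Language Inclusion}
\institute{}
\maketitle

\begin{abstract}
Doveri, Ganty and Mazzocchi decide inclusion between B\"uchi automata with
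an algorithm driven by a family of right quasiorders (FORQ). We give a short
and self-contained proof of its correctness for every suitable FORQ. The
original proof assumes B\"uchi's theorem on ultimately periodic words,
rewrites such words into a normal form, and analyzes the iterates of the
fixpoint computations. We need none of these steps. We rank the runs over an
arbitrary counterexample by ordinals and fold that word between two positions
where no rank has dropped. This gives a counterexample of the required form
directly, without Ramsey's theorem, congruences or complementation. A closure
argument then shows that the algorithm cannot miss it.
\keywords{Language inclusion \and B\"uchi automata \and Well-quasiorders
\and Ordinal ranks}
\end{abstract}

\section{Introduction}

Model checkers, termination provers and automata-based theorem provers
generate many questions of the form $L(\A)\subseteq L(\B)$, where $\A$ and
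$\B$ are B\"uchi automata. Several practical algorithms answer them by looking
for a counterexample $uv^\omega$, using quasiorders to limit the stems $u$ and
the periods $v$ that are tried. Abdulla et al.~\cite{ACC11} use one quasiorder
and Doveri et al.~\cite{DGPR21} use two. Building on the families of right
congruences of Maler and Staiger~\cite{MS97}, Doveri, Ganty and
Mazzocchi~\cite{DGM22} let the quasiorder on periods vary with the stem. Their
main theorem says that the resulting algorithm decides inclusion whenever it
is given a \emph{suitable family of right quasiorders} (FORQ).

In this paper we give a simpler proof of that theorem, with the same algorithm
and the same hypotheses. The difficulty is that a suitable FORQ only constrains
ultimately periodic words, and only helps with decompositions $uv^\omega$ in
which $uv$ is below $u$. A counterexample to inclusion, on the other hand, is
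an arbitrary infinite word. The proof in~\cite{DGM22} bridges this gap by
quoting B\"uchi's theorem~\cite{Buc62} that ultimately periodic words suffice
to test inclusion, and then changing the decomposition.

B\"uchi's theorem is classically obtained from complementation. One builds a
congruence of finite index from $\B$, shows that it saturates $L(\B)$, and
factorizes infinite words by Ramsey's theorem. A merging argument can replace
the last step~\cite{Tho90}, as Tsay and Vardi~\cite{TV26} recently emphasized,
but the congruence and its saturation property remain. The work of Li et
al.~\cite{LTTVZ21} on right congruences also quotes B\"uchi's theorem. The
survey~\cite{DGW24} streamlines the quasiorder framework, and continues to
reason on the iterates of the fixpoint computations.

Our route is different. When $\B$ rejects a word, its runs carry ordinal ranks
that never increase and that drop at accepting states. A sequence of ordinals
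has a nondecreasing subsequence, so there are infinitely many positions between
which no state loses rank. Looping between \emph{any} two of them gives another
rejected word. We are thus free to pick the two positions that the FORQ needs.

The ingredients have a history. Ordinal ranks on run graphs are Klarlund's
progress measures~\cite{Kla91}. Kozen~\cite{Koz88} combined ordinal annotations
with well-quasiorders to obtain finite models in the $\mu$-calculus, and our
folding argument is an elementary instance of his idea. The closure argument we
use for the loops is customary for well-structured systems~\cite{ACJT96}. Our
contribution is the proof of the FORQ theorem built from them, which is
organized as follows:
\begin{itemize}
\item We recall FORQs and prove the folding lemma (Section~\ref{sec:found}).
\item We verify that every B\"uchi automaton induces a suitable FORQ
  (Section~\ref{sec:struct}).
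\item We treat all the loops, with or without pruning, in one lemma, and
  deduce the theorem (Section~\ref{sec:algo}).
\item We compare the two proofs, and recover the optimization of~\cite{DGM22}
  that saves membership queries (Section~\ref{sec:disc}).
\end{itemize}

\section{Preliminaries}

\subsubsection{Languages.}
Words are over a finite nonempty alphabet $\Sigma$. The sets of finite,
nonempty finite, and infinite words are $\Sigma^*$, $\Sigma^+$ and
$\Sigma^\omega$, and $\varepsilon$ is the empty word. For
$\mu=a_0a_1\cdots\in\Sigma^\omega$ and $i\le j$, put
$\mu[i,j)\defeq a_i\cdots a_{j-1}$.

\subsubsection{Order Theory.}
A \emph{quasiorder} $\ltimes$ is a reflexive and transitive relation. We write
$\ltimes^{-1}$ for its converse and
$\up X\defeq\{y\mid \exists x\in X,\ x\ltimes y\}$ for the upward closure of
$X$. A quasiorder on $\Sigma^*$ is \emph{right-monotonic} if $x\ltimes y$
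implies $xz\ltimes yz$ for all $z$; its converse then is too.

A \emph{well-quasiorder} (wqo) is a quasiorder for which every infinite
sequence $e_0,e_1,\dots$ has indices $i<j$ with $e_i\ltimes e_j$. A wqo has no
infinite chain $Y_0\subsetneq Y_1\subsetneq\cdots$ of upward closed sets, since
elements $e_n\in Y_{n+1}\setminus Y_n$ would violate the definition.

We use one textbook fact, recursion on a well-founded
relation~\cite[Chapter~2]{Jec03}. If a relation $\succ$ on a set has no
infinite chain $x_0\succ x_1\succ\cdots$, then there is an ordinal-valued
function $r$ with $r(x)=\sup\{r(y)+1\mid x\succ y\}$, where
$\sup\varnothing=0$.

\subsubsection{Automata.}
A \emph{B\"uchi automaton} (BA) $\B=(Q,q_I,\Delta,F)$ has a finite set $Q$ of
states, an initial state $q_I$, transitions
$\Delta\subseteq Q\times\Sigma\times Q$ and accepting states $F\subseteq Q$.
We write $q\run{v}q'$ if some path labeled $v$ leads from $q$ to $q'$, and
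$q\run{v}_F q'$ if some such path visits $F$, endpoints included. We put
$\Tgt(u)\defeq\{q\mid q_I\run{u}q\}$. A \emph{run} is an infinite path from
$q_I$, and it is \emph{accepting} if it visits $F$ infinitely often. The labels
of accepting runs form the language $L(\B)$. Languages of this form are called
\emph{$\omega$-regular}.

\section{Foundations of the Proof}\label{sec:found}

We first recall the hypotheses of the theorem.

\begin{definition}[Suitable FORQ~\cite{DGM22}]\label{def:forq}
A \emph{FORQ} consists of right-monotonic quasiorders $\lesssim$ and $\ll_u$,
for $u\in\Sigma^*$, on $\Sigma^*$ that satisfy the \emph{FORQ constraint}:
\[
  u\lesssim w \ \text{ and }\ v\ll_w v' \quad\Longrightarrow\quad v\ll_u v'.
\]
It is \emph{$M$-suitable}, for $M\subseteq\Sigma^\omega$, if it is
\begin{enumerate}
\item \emph{finite}: $\lesssim$, $\lesssim^{-1}$ and all the $\ll_u$ are wqos;
\item \emph{decidable}: $u\lesssim u'$ and $v\ll_u v'$ can be decided from
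  $u,u',v,v'$;
\item \emph{$M$-preserving}: for all $u_0,u\in\Sigma^*$ and
  $v_0,v\in\Sigma^+$,
  \[
    u_0v_0^\omega\in M,\quad u_0\lesssim u,\quad v_0\ll_u v,\quad
    uv\lesssim u \quad\Longrightarrow\quad uv^\omega\in M.
  \]
\end{enumerate}
\end{definition}

To apply preservation we need a counterexample $uv^\omega$ with
$uv\lesssim u$. The next lemma offers so many ultimately periodic
counterexamples that this condition will follow from the definition of a wqo.

\begin{lemma}[Folding]\label{lem:fold}
Let $\B$ be a BA, let $\mu\in\Sigma^\omega\setminus L(\B)$, and let
$I\subseteq\N$ be infinite. There is an infinite $J\subseteq I$ such that
$\mu[0,i)\,\mu[i,j)^\omega\notin L(\B)$ for all $i<j$ in $J$.
\end{lemma}

\begin{proof}
Call $(q,i)$ a \emph{node} if $q\in\Tgt(\mu[0,i))$. For nodes, write
$(q,i)\succ(q',j)$ if $i<j$ and $q\run{\mu[i,j)}_F q'$. An infinite
$\succ$-chain would give an accepting run over $\mu$. There is none, so every
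node has an ordinal rank
\[
  r_i(q)=\sup\{\,r_j(q')+1\mid (q,i)\succ(q',j)\,\}.
\]
For nodes $(q,i)$ and $(q',j)$ with $i<j$ we have
\begin{equation}\tag{$\dagger$}\label{eq:rank}
  q\run{\mu[i,j)}q'\ \Rightarrow\ r_i(q)\ge r_j(q'),
  \qquad
  q\run{\mu[i,j)}_F q'\ \Rightarrow\ r_i(q)> r_j(q').
\end{equation}
The first implication holds because every node $\succ$-below $(q',j)$ is then
$\succ$-below $(q,i)$. The second holds by the definition of the rank.

By the pigeonhole principle, $\Tgt(\mu[0,i))$ equals a fixed set $S$ for all
$i$ in some infinite $J\subseteq I$. Given $q\in S$, we can shrink $J$ to an
infinite set along which $r_i(q)$ is nondecreasing: keep a position where this
rank is least, then one where it is least among the later positions, and so on.
Do this for each of the finitely many $q\in S$ in turn.

Now let $i<j$ be in $J$, and put $u\defeq\mu[0,i)$ and $v\defeq\mu[i,j)$.
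Consider any run $q_I\run{u}q_0\run{v}q_1\run{v}\cdots$. Since
$\Tgt(u)=\Tgt(uv)=S$, every $q_n$ lies in $S$. By~\eqref{eq:rank} and the
choice of $J$,
\[
  r_i(q_n)\ \ge\ r_j(q_{n+1})\ \ge\ r_i(q_{n+1}),
\]
and the first inequality is strict if the run visits $F$ between $q_n$ and
$q_{n+1}$. A nonincreasing sequence of ordinals drops only finitely often, so
the run is not accepting. \qed
\end{proof}

\begin{example}
Let $\B$ have the transitions $q_I\run{a,b}q_I$, $q_I\run{b}q_F$ and
$q_F\run{b}q_F$, with $F=\{q_F\}$. It accepts the words with finitely many
$a$'s, hence rejects $\mu=ab\,ab^2ab^3\cdots$. The rank of a node $(q_F,i)$ is
the number of $b$'s left before the next $a$, and $(q_I,i)$ has rank $\omega$.
The reachable set is $\{q_I,q_F\}$ after every $b$, yet folding within a block
of $b$'s gives an accepted word. The ranks forbid this fold, because the rank
of $q_F$ drops within a block. They allow the positions that follow the first
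$b$ of each block, where that rank is $0,1,2,\dots$
\end{example}

\section{The FORQ Induced by an Automaton}\label{sec:struct}

Suitable FORQs exist for all $\omega$-regular languages. We recall the
construction of~\cite{DGM22}, spelling out its inclusion between ``contexts''
in terms of paths.

\begin{definition}\label{def:struct}
The \emph{structural FORQ} of a BA $\B=(Q,q_I,\Delta,F)$ is given by
$u\lesssim u'$ iff $\Tgt(u)\subseteq\Tgt(u')$, and by $v\ll_u v'$ iff, for all
$q\in\Tgt(u)$ and $q'\in Q$,
\[
  q\run{v}q'\ \Rightarrow\ q\run{v'}q'
  \qquad\text{and}\qquad
  q\run{v}_F q'\ \Rightarrow\ q\run{v'}_F q'.
\]
\end{definition}

\begin{proposition}[\cite{DGM22}]\label{prop:struct}
The structural FORQ of $\B$ is an $L(\B)$-suitable FORQ.
\end{proposition}

\begin{proof}
Each relation compares, by inclusion, computable subsets of a fixed finite set.
So it is a decidable quasiorder and, by the pigeonhole principle, it and its
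converse are wqos. Right-monotonicity follows by replacing the initial part of
a path and keeping the rest. The FORQ constraint holds because a smaller
$\Tgt(u)$ imposes fewer conditions.

For preservation, assume $u_0\lesssim u$, $v_0\ll_u v$ and $uv\lesssim u$, and
take an accepting run $q_I\run{u_0}q_0\run{v_0}q_1\run{v_0}\cdots$. Then
$q_0\in\Tgt(u)$. If $q_n\in\Tgt(u)$, then $q_n\run{v}q_{n+1}$, by a path that
visits $F$ if the original one did, and hence
$q_{n+1}\in\Tgt(uv)\subseteq\Tgt(u)$. By induction, the same states $q_n$ carry
an accepting run over $uv^\omega$. \qed
\end{proof}

\section{Correctness of the FORQ-based Algorithm}\label{sec:algo}

Fix a BA $\A=(P,p_I,\Delta_\A,F_\A)$. In this section arrows denote paths of
$\A$. For $s\in P$ let
\[
  \Stem_s\defeq\{u\in\Sigma^*\mid p_I\run{u}s\},\qquad
  \Per_s\defeq\{v\in\Sigma^+\mid s\run{v}s\}.
\]
The algorithm manipulates \emph{vectors} $X=(X.p)_{p\in P}$ of sets of words,
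on which $\subseteq$ and $\up$ act componentwise. Define
\begin{align*}
  \Rcat(X).p &\defeq X.p\cup
     \{xa\mid x\in X.p',\ a\in\Sigma,\ p'\run{a}p\},\\
  \Ext(X).p &\defeq \{xy\mid x\in X.p',\ y\in\Sigma^*,\ p'\run{y}p\}.
\end{align*}
Call $X$ \emph{closed} if $\Rcat(X)\subseteq X$. Then $\Ext(X)$ is the least
closed vector containing $X$. The initial vectors are $U_0$, with
$U_0.p_I\defeq\{\varepsilon\}$ and all other components empty, and $V_1^s$,
with $V_1^s.p\defeq\{a\in\Sigma\mid s\run{a}p\}$. Thus
\begin{equation}\tag{$\ddagger$}\label{eq:ext}
  \Ext(U_0).s=\Stem_s \qquad\text{and}\qquad \Ext(V_1^s).s=\Per_s.
\end{equation}

Figure~\ref{fig:algo} shows the algorithm of~\cite{DGM22}, with its three loops
written as calls to one procedure $\Sat$. The exit test in~\cite{DGM22} asks
that $X\subseteq\Rcat(X)$ and $\up X=\up\Rcat(X)$, which is equivalent to the
test shown. We also allow \emph{pruning}: after any assignment in $\Sat$, words
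may be deleted from $X$ provided that $\up X$ does not change.

\begin{figure}[t]
\begin{algorithm}[H]
\DontPrintSemicolon
\SetKwProg{Fn}{Function}{:}{}
\KwIn{a BA $\A$; an $\omega$-regular language $M$ with a test for
  $uv^\omega\in M$; an $M$-suitable FORQ}
\BlankLine
\Fn{$\Sat(\ltimes,X_0)$}{
  $X\coloneqq X_0$\;
  \lRepeat{$\Rcat(X)\subseteq\up X$, with $\up$ taken for $\ltimes$}
    {$X\coloneqq\Rcat(X)$}
  \Return $X$\;
}
\BlankLine
$W\coloneqq\Sat(\lesssim^{-1},U_0)$\;
$U\coloneqq\Sat(\lesssim,U_0)$\;
\ForEach{$s\in F_\A$ and $w\in W.s$}{
  $V\coloneqq\Sat(\ll_w,V_1^s)$\;
  \ForEach{$v\in V.s$ and $u\in U.s$ with $u\lesssim w$}{
    \lIf{$uv^\omega\notin M$}{\Return $\ko$}
  }
}
\Return $\ok$\;
\end{algorithm}
\caption{The inclusion algorithm of Doveri, Ganty and Mazzocchi.}
\label{fig:algo}
\end{figure}

\begin{lemma}[Closure]\label{lem:sat}
Let $\ltimes$ be a decidable right-monotonic wqo and $X_0$ a vector of finite
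sets. With or without pruning, $\Sat(\ltimes,X_0)$ halts and returns a vector
$X$ of finite sets with $X\subseteq\Ext(X_0)\subseteq\up X$.
\end{lemma}

\begin{proof}
Throughout the loop the sets are finite, so the test is effective, and we have
$X\subseteq\Ext(X_0)$ and $X_0\subseteq\up X$. The vector $\up X$ never
shrinks, and after a failed test the next round enlarges one of its finitely
many components. As $\ltimes$ is a wqo, the loop halts. At that point
\[
  \Rcat(\up X)\ \subseteq\ \up\Rcat(X)\ \subseteq\ \up X,
\]
by right-monotonicity and the exit test. So $\up X$ is closed and contains
$X_0$, and therefore contains $\Ext(X_0)$. \qed
\end{proof}

\begin{theorem}[{\cite[Section~5]{DGM22}}]\label{thm:main}
For every BA $\A$, every $\omega$-regular $M$ and every $M$-suitable FORQ, the
algorithm of Figure~\ref{fig:algo} halts, with or without pruning. It returns
$\ok$ if $L(\A)\subseteq M$, and $\ko$ otherwise.
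\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sat} and~\eqref{eq:ext}, the algorithm halts, and each word
$uv^\omega$ that it tests has $u\in\Stem_s$ and $v\in\Per_s$ for some
$s\in F_\A$. Such words are in $L(\A)$, so the answer is $\ok$ if
$L(\A)\subseteq M$.

Suppose instead that $\mu\in L(\A)\setminus M$. Some run of $\A$ over $\mu$ is
in a state $s\in F_\A$ at an infinite set $I$ of positions. Apply
Lemma~\ref{lem:fold} to $\mu$, $I$ and any BA recognizing $M$, obtaining $J$.
Since $\lesssim^{-1}$ is a wqo, there are $i<j$ in $J$ with
$\mu[0,j)\lesssim\mu[0,i)$. For $u\defeq\mu[0,i)$ and $v\defeq\mu[i,j)$ we
thus have
\[
  u\in\Stem_s,\qquad v\in\Per_s,\qquad uv\lesssim u,\qquad
  uv^\omega\notin M.
\]
Lemma~\ref{lem:sat} and~\eqref{eq:ext} give $u_0\in U.s$ and $w\in W.s$ with
$u_0\lesssim u\lesssim w$. They also give a word $v_0\ll_w v$ in the set $V.s$
computed for $s$ and $w$. By the FORQ constraint $v_0\ll_u v$, so preservation
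forces $u_0v_0^\omega\notin M$. As $u_0\lesssim w$, the algorithm tests this
word unless it has already returned $\ko$. Either way, the answer is $\ko$.
\qed
\end{proof}

\begin{corollary}
Given BAs $\A$ and $\B$, the algorithm run with the structural FORQ of $\B$
decides whether $L(\A)\subseteq L(\B)$.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:struct} and Theorem~\ref{thm:main}. To test
$uv^\omega\in L(\B)$, look for a reachable cycle through an accepting state in
the product of $\B$ with the lasso that spells $uv^\omega$. \qed
\end{proof}

\begin{remark}
The automaton for $M$ in the proof of Theorem~\ref{thm:main} need not be
related to the FORQ, nor be known to the algorithm. The ranks are never
computed. In particular we need no bound on them, whereas rank-based
complementation~\cite{KV01} depends on one.
\end{remark}

\section{Discussions}\label{sec:disc}

Nothing in this section is needed for Theorem~\ref{thm:main}.

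\subsubsection{Comparison with the original proof.}
Three parts of the argument in~\cite{DGM22} have been removed or replaced.
\begin{itemize}
\item That argument quotes B\"uchi's theorem, rewrites $uv^\omega$ as
  $(uv^x)(v^{y-x})^\omega$ to obtain the side condition of preservation, and
  passes from $L(\A)$ through two auxiliary languages. Here
  Lemma~\ref{lem:fold} and one use of the wqo property produce the required
  $u$ and $v$.
\item It computes the $n$th iterate of $\Rcat$ in one lemma, shows in another
  that $\Rcat$ preserves bases, and joins the two by an induction on iterates.
  Pruning is justified afterwards. Here all of this is Lemma~\ref{lem:sat},
  which never describes an iterate.
\item For the structural FORQ it follows the contexts from each of the sets
  $\Tgt(uv^n)$. We perform the same replacement of paths, but with the single
  invariant $q_n\in\Tgt(u)$.
\end{itemize}
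The comparisons $u_0\lesssim u\lesssim w$ and $v_0\ll_w v$ that finish the
proof are those of~\cite{DGM22}. They are what the definition of a FORQ was
designed for.

The statement of Lemma~\ref{lem:fold} also follows from Ramsey's theorem and
the saturation property of B\"uchi's congruence, so what matters here is its
direct proof. Some argument of this strength is unavoidable.
Theorem~\ref{thm:main} and Proposition~\ref{prop:struct} imply B\"uchi's
theorem, since the answer $\ko$ comes with an ultimately periodic
counterexample.

\subsubsection{Saving membership queries.}
A FORQ satisfies the \emph{picky constraint} of~\cite{DGM22} if $v\ll_w v'$
implies $wv\lesssim wv'$. Structural FORQs do, by the first implication in
Definition~\ref{def:struct}. The following optimization is justified
in~\cite[Section~8]{DGM22} through a further lemma on antichains of maximal
stems. Since Lemma~\ref{lem:fold} leaves infinitely many positions to choose
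from, one more use of the pigeonhole principle is enough.

\begin{proposition}[\cite{DGM22}]
Under the picky constraint, Theorem~\ref{thm:main} still holds if the algorithm
skips every period $v\in V.s$ for which $wv\lesssim w$ fails.
\end{proposition}

\begin{proof}
Only the case $\mu\in L(\A)\setminus M$ needs attention. Take $s$ and
$J=\{j_0<j_1<\cdots\}$ as in the proof of Theorem~\ref{thm:main}. Every word of
$\Stem_s$ is $\lesssim$-below a word of $W.s\subseteq\Stem_s$, so we can choose
$w_0,w_1,\ldots\in W.s$ with $\mu[0,j_0)\lesssim w_0$ and
$w_n\,\mu[j_n,j_{n+1})\lesssim w_{n+1}$. By right-monotonicity and induction on
$n$,
\[
  \mu[0,j_n)\lesssim w_n \qquad\text{and}\qquad
  w_m\,\mu[j_m,j_n)\lesssim w_n \quad\text{for } m<n.
\]
Some $w\in W.s$ equals $w_n$ for infinitely many $n$. Keep only those $j_n$ in
$J$, and choose $u$ and $v$ as before. Then $u\lesssim w$ and $wv\lesssim w$,
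so the proof continues with this $w$. The period $v_0\ll_w v$ that it finds
satisfies $wv_0\lesssim wv\lesssim w$ and is not skipped. \qed
\end{proof}

\section{Conclusion}

The correctness of FORQ-based inclusion comes down to two facts. A rejected
word stays rejected when it is folded between two positions that have the same
reachable states and no loss of rank. When a loop of the algorithm stops, the
upward closure of its result is closed under transitions. Both have short
direct proofs, and together they give the theorem for every suitable FORQ.

\end{document}
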